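\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ee}{\mathbf{E}}
\newcommand{\at}{\mathtt{AT}}
\newcommand{\hf}{\mathtt{HF}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\symd}{\mathbin{\triangle}}

\title{The partial antiferromagnetic phase of the Ashkin--Teller model\\
from a single Peierls estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The isotropic Ashkin--Teller model on $\Z^d$, $d\geq 2$, consists of two Ising spin
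configurations $\tau,\tau'$ with two-spin coupling $J$ and four-spin coupling $U$.
Dober proved that, for small $J>0$ and large $-U$, the product $\tau\tau'$ is
antiferromagnetically ordered while $\tau$ is disordered.
We give a short, self-contained proof that uses no graphical representation.
Given $\tau\tau'$, the spins of $\tau$ interact only across the Peierls contours of
$\tau\tau'$, so one estimate on these contours yields both the order and the disorder.
The argument does not need $J$ to be small: it applies whenever $J\geq0$ and
$J+U\leq-3d$. In the plane, it also gives Dober's localisation theorem for the
staggered six-vertex height function.
\end{abstract}

\section{Introduction}

\subsection{The Ashkin--Teller model and its partially ordered phases}

In Fan's formulation~\cite{Fan72}, the \emph{Ashkin--Teller} (AT) model~\cite{AshTel43}
places two spins $\tau_x,\tau'_x\in\{-1,1\}$ at each vertex of a graph. Its
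\emph{isotropic} version has the formal Hamiltonian
\[
-\sum_{xy}\big(J\tau_x\tau_y+J\tau'_x\tau'_y+U\tau_x\tau'_x\tau_y\tau'_y\big),
\]
the sum running over the edges. The product $\tau\tau'$ can be ordered even though
neither factor is. For $U>0$, such a phase was found by Pfister~\cite{Pfi82} through a
comparison with Ising models, and the ferromagnetic phase diagram on $\Z^2$ was
determined by Aoun, Dober and Glazman~\cite{AouDobGla24}.

For $U<0$, a phase in which $\tau\tau'$ is \emph{antiferromagnetically} ordered and
$\tau$ is disordered was predicted in~\cite{DitBanGreKad80}. Salas and
Sokal~\cite[Section~2]{SalSok96} report that Pirogov--Sinai theory gives two periodic
extremal Gibbs measures deep inside this phase. Dober~\cite[Theorem~1]{Dob24}
established the phase for small $J$ and large $-U$, with exponential decay for $\tau$
and a logarithmic bound on the defects of $\tau\tau'$. This is the theorem that we
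reprove.

The proof in~\cite{Dob24} extends the graphical representation
of~\cite{ChaMac97,PfiVel97}, derives a finite-energy property for it, and applies it
after two different changes of variables. One of the resulting percolation models is
shown to be subcritical for small $J$, by counting paths. The other is shown to be
supercritical for large $-J-U$, by counting contours. We work with the spins
themselves and make a single count.

\subsection{Definition of the models}

Throughout, $d\geq2$ and $n\geq1$. Let $\B_n:=\{-n,\dots,n\}^d$, and let $E$ be the set
of nearest-neighbour edges of $\Z^d$ with at least one endpoint in $\B_n$.

\paragraph{The Ashkin--Teller model.}
Set $\eta_x:=(-1)^{x_1+\dots+x_d}$ for $x\in\Z^d$. The measure $\at^{+,\pm}_{\B_n,J,U}$
is supported on the pairs $\tau,\tau'\in\{-1,1\}^{\Z^d}$ with $\tau=1$ and $\tau'=\eta$
outside $\B_n$, and is given there by
\begin{equation}\label{eq:at}
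\at^{+,\pm}_{\B_n,J,U}[\tau,\tau']\propto
\exp\Big(\sum_{xy\in E}\big(J\tau_x\tau_y+J\tau'_x\tau'_y
+U\tau_x\tau'_x\tau_y\tau'_y\big)\Big).
\end{equation}
Its expectation is denoted by $\langle\,\cdot\,\rangle^{+,\pm}_{\B_n,J,U}$.

\paragraph{The staggered six-vertex height function.}
Let $d=2$. The dual lattice is $(\Z^2)^*:=\Z^2+(\frac12,\frac12)$, and $e^*$ denotes
the edge that crosses $e$. Let $\B_n^*:=\{-n+\frac12,\dots,n-\frac12\}^2$. A
\emph{height function} is a map $h:\Z^2\cup(\Z^2)^*\to\Z$ that is even on $\Z^2$ and
satisfies $\abs{h_x-h_{x'}}=1$ whenever $x$ is a corner of the face centred at $x'$.
One example is the function $t$ equal to $1-\eta$ on $\Z^2$ and to $1$ on $(\Z^2)^*$.
No height function is non-constant on both $e$ and $e^*$.

Given $\wa,\wb,\wc>0$, assign to $e\in E$ the weight $\wa$ if $h$ is non-constant on
$e^*$, the weight $\wb$ if $h$ is non-constant on $e$, and the weight $\wc$ otherwise.
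The probability measure $\hf^{0/2,1}_{\B_n,\wa,\wb,\wc}$ is supported on the height
functions equal to $t$ outside $\B_n\cup\B_n^*$, and is proportional to the product of
these weights.

\subsection{Statement of main results}

We write $\norm{\cdot}$ for the maximum norm and $\diam$ for the diameter in that norm.

\paragraph{The partial antiferromagnetic phase.}
Our main result holds in a larger region than~\cite[Theorem~1]{Dob24} and has explicit
constants.

\begin{theorem}\label{thm:at}
Let $d\geq2$, $J\geq0$ and $J+U\leq-3d$. For all $n\geq1$ and $x\in\Z^d$,
\begin{equation}\label{eq:corr}
0\leq\langle\tau_x\rangle^{+,\pm}_{\B_n,J,U}\leq e^{-2d(n-\norm{x})}
\qquad\text{and}\qquad
\eta_x\,\langle\tau_x\tau'_x\rangle^{+,\pm}_{\B_n,J,U}\geq1-4e^{-2d}.
\end{equation}
Moreover, there is a random connected set $\Cc\subseteq\Z^d$ on which $\tau\tau'=\eta$,
and such that
\begin{equation}\label{eq:holes}
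\at^{+,\pm}_{\B_n,J,U}\big[\Z^d\setminus\Cc\text{ has a connected subset of diameter}
>\log n\big]\leq n^{-d}.
\end{equation}
\end{theorem}

The hypothesis holds when $0<J<\varepsilon$ and $U<-1/\varepsilon$ with
$\varepsilon=1/(3d+1)$. Since $\tau_x=1$ outside $\B_n$, all assertions
of~\cite[Theorem~1]{Dob24} follow, with $c=\frac12$ in the notation of that paper.

\paragraph{Localisation of the height function.}
The same estimate applies to the six-vertex model, without any coupling to the AT model.

\begin{theorem}\label{thm:hf}
Let $\wa,\wb,\wc>0$ satisfy $\wa+\wc\leq e^{-12}\,\wb$, let $n\geq1$, and let
$h\sim\hf^{0/2,1}_{\B_n,\wa,\wb,\wc}$. Then $\mathbf{Var}(h_0)<5$. Moreover, there are
random connected sets $\Cc\subseteq\Z^2$ and $\Cc'\subseteq(\Z^2)^*$ such that:
\begin{enumerate}[label=(\roman*),itemsep=0.1em]
\item adjacent vertices of $\Cc$ have different heights;
\item $h=1$ on $\Cc'$;
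\item the probability that $\Z^2\setminus\Cc$ or $(\Z^2)^*\setminus\Cc'$ has a connected
subset of diameter greater than $\log n$ is at most $n^{-2}$.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~2]{Dob24}, where it is assumed that $\wa/\wc$ is small and
$\wb/\wc$ is large. The sharpness results of~\cite{Dob24} concern a different part of
the phase diagram and are not treated here.

\subsection{Overview and organisation of the article}

Call $x$ a \emph{defect} if $\tau_x\tau'_x\neq\eta_x$. The two $J$-terms
in~\eqref{eq:at} cancel on every edge, except on those that join a defect to a
non-defect. These exceptional edges form the Peierls contours, and each of them carries
a relative weight of at most $e^{2(J+U)}$. Hence contours are short, which orders
$\tau\tau'$. It also disorders $\tau$, because the boundary condition can influence
$\tau_x$ only along a contour.

The tools are classical. The contour estimate is that of Peierls~\cite{Pei36}, and the
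parity argument in Lemma~\ref{lem:geom} is the one of Babson--Benjamini~\cite{BabBen99}
and Tim\'ar~\cite{Tim13}. Freezing one AT configuration in order to view the other as an
Ising model underlies the embedding algorithms of~\cite{WisDom93,SalSok96}, and is
suggested in~\cite[Section~3.2]{Dob24} as a route to Griffiths' first
inequality~\cite{Gri67}. It is also remarked in~\cite[Section~4]{Dob24} that a direct
Peierls argument would give the order of $\tau\tau'$, whereas the high-temperature
expansion of the AT model has negative weights. What we add is that the disorder of
$\tau$ follows from that same Peierls argument.

\begin{itemize}[itemsep=0.1em]
\item Section~\ref{sec:notation} fixes notation.
\item Section~\ref{sec:contours} proves the two standard facts about contours that we
need.
\item Section~\ref{sec:at} completes the proof of Theorem~\ref{thm:at}.
\item Section~\ref{sec:hf}, which is not needed for Theorem~\ref{thm:at}, proves
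Theorem~\ref{thm:hf}.
\end{itemize}

\section{Notation and conventions}\label{sec:notation}

\paragraph{Contours.}
For $A\subseteq\Z^d$, let $\partial A$ be the set of edges with exactly one endpoint in
$A$. Note that $\partial(A\symd A')=\partial A\symd\partial A'$, where $\symd$ is the
symmetric difference. Two distinct edges \emph{touch} if they share an endpoint or lie
on a common unit square. Each edge touches $6d-4$ others. A set of edges is
\emph{linked} if it is connected for this relation. The \emph{contours} of $A$ are the
maximal non-empty linked subsets of $\partial A$.

\paragraph{Holes.}
Let $A$ be a subset of a finite box $B$. As $d\geq2$, the set $\Z^d\setminus B$ is
connected, and we let $\Cc(A)$ be the component of $\Z^d\setminus A$ that contains it.
The components of $\Z^d\setminus\Cc(A)$ are the \emph{holes} of $A$. They lie in $B$ and
cover $A$.

\paragraph{Conventions.}
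We write $\Pp$ and $\Ee$ for probability and expectation in the model under discussion,
and we set $q:=e^{-2d}$.

\section{Contours}\label{sec:contours}

The first lemma is deterministic.

\begin{lemma}\label{lem:geom}
Let $A$ be a subset of a finite box $B$.
\begin{enumerate}[label=(\roman*),itemsep=0.1em]
\item Every contour of $A$ equals $\partial A'$ for some $A'\subseteq B$.
\item If $H$ is a hole of $A$, then $\partial H$ lies in one contour of $A$, and
$\abs{\partial H}\geq\diam(H)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\gamma$ be a contour of $A$. A unit square has an even number of edges in
$\partial A$. These touch one another, so all or none of them are in $\gamma$. Thus
every unit square meets $\gamma$ in an even number of edges. So does every cycle, being
a sum of unit squares modulo $2$. Fix $o\notin B$, and let $A'$ be the set of vertices
$x$ such that one, and hence every, path from $o$ to $x$ has an odd number of edges in
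$\gamma$. Then $\partial A'=\gamma$. Also $A'\subseteq B$, because $\Z^d\setminus B$ is
connected and spans no edge of $\gamma$.

(ii) If $x\in H$ is adjacent to $y\notin H$, then $y\in\Cc(A)$ by maximality of $H$, and
then $x\in A$ by maximality of $\Cc(A)$. Hence $\partial H\subseteq\partial A$. This also
shows that every hole is adjacent to $\Cc(A)$, so $\Z^d\setminus H$ is connected. By
(i), a contour of $H$ has the form $\partial A'$ with $A'$ finite and non-empty. Since
$\partial A'\subseteq\partial H$, the indicator of $A'$ is constant on each of the
connected sets $H$ and $\Z^d\setminus H$. Therefore $A'=H$, and $\partial H$ is linked.

Finally, $H$ meets $\diam(H)+1$ parallel coordinate hyperplanes. As $H$ is finite and
$d\geq2$, each of them contains an edge of $\partial H$.
\end{proof}

The second lemma is the counting half of the Peierls argument.

\begin{lemma}\label{lem:count}
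Let $M$ be a random subset of $\B_n$ such that, for every finite set $\gamma$ of edges,
\begin{equation}\label{eq:peierls}
\Pp[\gamma\text{ is a contour of }M]\leq e^{-6d\abs{\gamma}}.
\end{equation}
Let $\gamma(e)$ be the contour of $M$ containing the edge $e$, with
$\gamma(e)=\varnothing$ if $e\notin\partial M$. Then, for every $e$ and every real
$k\geq1$,
\begin{equation}\label{eq:tail}
\Pp\big[\abs{\gamma(e)}\geq k\big]\leq q^k.
\end{equation}
In particular,
\begin{equation}\label{eq:max}
\Pp[\text{some contour of $M$ has at least $1+\log n$ edges}]\leq n^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
A linked set of $m$ edges containing $e$ is the range of a walk of $2(m-1)$ steps that
starts at $e$ and goes around a spanning tree for the touching relation. There are thus
at most $(6d)^{2(m-1)}$ such sets. Since $(6d)^2e^{-6d}\leq q$, the left side
of~\eqref{eq:tail} is at most $(6d)^{-2}\sum_{m\geq k}q^m\leq q^k$.

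All contours of $M$ lie in $E$, and
$\abs{E}\leq2d(3n)^d\leq(6n)^d\leq e^{2d}n^d$. Hence the left side of~\eqref{eq:max} is
at most $\abs{E}\,q^{1+\log n}\leq n^{-d}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:at}}\label{sec:at}

Let $M:=\{x:\tau_x\tau'_x\neq\eta_x\}$ be the set of defects. The map
$(\tau,\tau')\mapsto(\tau,M)$ is a bijection onto the pairs with $\tau=1$ outside $\B_n$
and $M\subseteq\B_n$. Consider an edge $xy\in E$, and recall that $\eta_x\eta_y=-1$.
If $xy\notin\partial M$, then $\tau'_x\tau'_y=-\tau_x\tau_y$, and the corresponding
summand in~\eqref{eq:at} is $-U$. If $xy\in\partial M$, then
$\tau'_x\tau'_y=\tau_x\tau_y$, and the summand is $U+2J\tau_x\tau_y$. Consequently,
\begin{equation}\label{eq:law}
\Pp[\tau,M]\propto\prod_{xy\in\partial M}e^{2U+2J\tau_x\tau_y}.
\end{equation}

\medskip
\noindent\textbf{Step 1.} The set $M$ satisfies~\eqref{eq:peierls}.

By Lemma~\ref{lem:geom}(i), we may assume that $\gamma=\partial A$ for a fixed
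$A\subseteq\B_n$. The map $(\tau,M)\mapsto(\tau,M\symd A)$ is injective. When
$\gamma\subseteq\partial M$, it replaces $\partial M$ by $\partial M\setminus\gamma$, and
so removes $\abs{\gamma}$ factors from~\eqref{eq:law}. Each of them is at most
$e^{2(J+U)}\leq e^{-6d}$. Hence
$\Pp[\gamma\subseteq\partial M]\leq e^{-6d\abs{\gamma}}$, and Lemma~\ref{lem:count}
applies.

\medskip
\noindent\textbf{Step 2.} The product $\tau\tau'$ is ordered.

Take $\Cc:=\Cc(M)$. This set is connected, and $\tau\tau'=\eta$ on it. A connected
subset of its complement lies in a hole of $M$, so~\eqref{eq:holes} follows from
Lemma~\ref{lem:geom}(ii) and~\eqref{eq:max}.

Next, fix $x\in\Z^d$, and let $e_0,e_1,\dots$ be the successive edges of a fixed straight
ray starting at $x$. If $x\in M$, then $x$ lies in a hole $H$. Let $e_j$ be the first
edge of the ray in $\partial H$. Then $\diam(H)\geq j$, so $\abs{\gamma(e_j)}\geq j+1$ by
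Lemma~\ref{lem:geom}(ii). By~\eqref{eq:tail},
\[
\eta_x\,\Ee[\tau_x\tau'_x]=1-2\,\Pp[x\in M]\geq1-2\sum_{j\geq0}q^{j+1}\geq1-4q.
\]

\medskip
\noindent\textbf{Step 3.} The configuration $\tau$ is disordered.

The first claim in~\eqref{eq:corr} is trivial for $x\notin\B_n$, so let $x\in\B_n$.
By~\eqref{eq:law}, the law of $\tau$ given $M$ is proportional to
$\prod_{yz\in\partial M}(1+\theta\tau_y\tau_z)$, where $\theta:=\tanh2J\geq0$. Expanding
the product shows that $\Ee[\tau_x\mid M]$ is a positive multiple of
\[
\sum_{F\subseteq\partial M}\theta^{\abs{F}}\sum_{\tau}\tau_x\prod_{yz\in F}\tau_y\tau_z .
\]
The inner sum equals $2^{\abs{\B_n}}$ if the set of vertices of $\B_n$ with odd degree in
$F$ is $\{x\}$, and it vanishes otherwise. Hence $\Ee[\tau_x\mid M]\in[0,1]$.

In any $F$ that contributes, the component of $x$ has a second vertex of odd degree,
which must lie outside $\B_n$. Thus $\Ee[\tau_x\mid M]=0$ unless $\partial M$ contains a
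path from $x$ to $\Z^d\setminus\B_n$. Such a path is linked, has at least
$n-\norm{x}+1$ edges, and begins with one of the $2d$ edges at $x$. By~\eqref{eq:tail},
\[
0\leq\Ee[\tau_x]\leq2d\,q^{\,n-\norm{x}+1}\leq q^{\,n-\norm{x}}.
\]
This proves Theorem~\ref{thm:at}.\qed

\section{Proof of Theorem~\ref{thm:hf}}\label{sec:hf}

Let $d=2$, so that $q=e^{-4}$. Two edges share an endpoint if and only if their duals lie
on a common unit square, and vice versa. Hence $e\mapsto e^*$ preserves the touching
relation. We use Lemma~\ref{lem:geom} on both lattices.

As in the usual spin representation of the six-vertex model (see,
e.g.,~\cite{GlaPel23}), we record the heights modulo $4$. Let $M\subseteq\B_n$ and
$M'\subseteq\B_n^*$ be the sets of primal and dual vertices at which
$h\not\equiv t\pmod 4$, and put $F:=(\partial M')^*$. Neighbours in either lattice differ
in height by $0$ or $\pm2$. Thus $e\in\partial M$ if and only if $h$ is constant on $e$,
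and $e\in F$ if and only if $h$ is non-constant on $e^*$. In particular,
$F\subseteq\partial M$.

Conversely, every pair $M\subseteq\B_n$, $M'\subseteq\B_n^*$ with $F\subseteq\partial M$
comes from exactly one $h$. Indeed, the pair prescribes all residues modulo $4$, and
hence the increment $\pm1$ between each face and each of its corners. Around the
quadrilateral with diagonals $e$ and $e^*$, the four increments sum to zero unless the
residues differ across both diagonals, that is, unless $e\in F\setminus\partial M$. So
the increments determine $h$ up to a constant. Outside $\B_n\cup\B_n^*$ they agree with
those of $t$, and exactly one choice of the constant gives $h=t$ there. On these pairs,
\begin{equation}\label{eq:hflaw}
\Pp[M,M']\propto(\wa/\wb)^{\abs{F}}\,(\wc/\wb)^{\abs{\partial M\setminus F}}.
\end{equation}

\medskip
\noindent\textbf{Step 1.} The set $M$ satisfies~\eqref{eq:peierls}.

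Fix $G\subseteq\gamma$, and consider the event that $\gamma$ is a contour of $M$ and
$F\cap\gamma=G$. On this event, $G^*$ is a union of contours of $M'$, because the dual of
each contour of $M'$ is a linked subset of $\partial M$. If the event is non-empty, then
Lemma~\ref{lem:geom}(i) and symmetric differences provide fixed sets $A\subseteq\B_n$ and
$A'\subseteq\B_n^*$ with $\gamma=\partial A$ and $G^*=\partial A'$. The injection
$(M,M')\mapsto(M\symd A,M'\symd A')$ removes $\gamma$ from $\partial M$ and $G$ from $F$,
so it preserves the condition $F\subseteq\partial M$. By~\eqref{eq:hflaw}, the event has
probability at most $(\wa/\wb)^{\abs{G}}(\wc/\wb)^{\abs{\gamma\setminus G}}$. Summing over
$G$ gives $((\wa+\wc)/\wb)^{\abs{\gamma}}\leq e^{-12\abs{\gamma}}$.

\medskip
\noindent\textbf{Step 2.} The sets $\Cc:=\Cc(M)$ and $\Cc':=\Cc(M')$ satisfy (i)--(iii).

No edge within $\Cc$ belongs to $\partial M$, which gives (i). No edge within $\Cc'$
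belongs to $\partial M'$, so $h$ is constant on $\Cc'$, which gives (ii). By
Lemma~\ref{lem:geom}(ii), the boundary of a hole of $M$ lies in one contour of $M$, and
so does the dual of the boundary of a hole of $M'$. Together with the size bound of that
lemma and~\eqref{eq:max}, this gives (iii).

\medskip
\noindent\textbf{Step 3.} The variance is bounded.

Let $x'_j:=(j+\frac12,\frac12)$, and let $e_j$ be the edge dual to $x'_jx'_{j+1}$.
Suppose that $\abs{h_0}=2k+2$ with $k\geq1$. Then $\abs{h_{x'_j}}\geq2k+1-2j\geq3$ for
$0\leq j<k$, so $x'_0,\dots,x'_{k-1}$ lie in one hole of $M'$. The ray $(x'_j)_{j\geq0}$
first leaves this hole across some $e_j$ with $j\geq k-1$, and then
$\abs{\gamma(e_j)}\geq j+1$. By~\eqref{eq:tail},
$\Pp[\abs{h_0}=2k+2]\leq\sum_{j\geq k-1}q^{j+1}\leq2q^k$. Therefore
\[
\mathbf{Var}(h_0)\leq\Ee[h_0^2]\leq4+2\sum_{k\geq1}(2k+2)^2e^{-4k}<5.
\]
This proves Theorem~\ref{thm:hf}.\qed

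\end{document}
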